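\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\inv}{^{-1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ovr}[1]{\overline{#1}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\A}{\mathcal A}
\newcommand{\e}{\epsilon}
\newcommand{\Si}{\Sigma}

\title{A Short Proof of Gilman's Theorems on Automatic Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gilman's description of the groups with a prefix closed automatic
structure with uniqueness is given a short proof, by showing that the
Schreier transversal belonging to a linear language of Schreier
generators of a normal subgroup is itself regular.
\end{abstract}

\maketitle

\section{Introduction}

Epstein et al.\ asked whether an automatic structure for a group can
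always be chosen to be prefix closed and to have uniqueness at the same
time~\cite[2.5.10]{E+}. In connection with this question
Gilman~\cite{Gi} described the groups for which such a choice is
possible, in both the synchronous and the asynchronous setting. We give
a simpler proof of his two theorems.

For the theory of automatic groups we refer to~\cite{E+}. Later
developments are surveyed in~\cite{Re}, where the question above is
still listed as open. The groups considered here are known to be
autostackable~\cite{BHH}.

\begin{theorem}[Gilman]\label{asynchronous}
The following are equivalent for a group $G$.
\begin{enumerate}
\item Some asynchronous automatic structure for $G$ is prefix closed and
has uniqueness.
\item $G\cong F/N$, where $F$ is free of finite rank and the normal
subgroup $N$ is generated by a linear language of freely reduced words
with significant letters.
\end{enumerate}
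\end{theorem}

Here $N$ is generated as a subgroup, not merely as a normal subgroup.
Roughly speaking, significant letters are marked letters, one to a word,
which survive cancellation when generators are multiplied.
Section~\ref{preliminaries} has the details.

\begin{theorem}[Gilman]\label{synchronous}
The following are equivalent for a group $G$.
\begin{enumerate}
\item Some synchronous automatic structure for $G$ is prefix closed and
has uniqueness.
\item Condition \textup{(2)} of Theorem~\ref{asynchronous} holds with
significant letters which are $k$-central for some $k$.
\item Condition \textup{(2)} of Theorem~\ref{asynchronous} holds with
significant letters which are $o$-central.
\end{enumerate}
\end{theorem}

The significant letters are $k$-central if each lies within $k$ of the
center of its word $w$. They are $o$-central if for every $\delta>0$ all
but finitely many lie within $\delta\abs w$ of the center. In particular
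(2) implies (3).

An automatic structure gives a language of generators by Schreier's
construction, and the difficulty lies in going back. The obvious
candidate for a combing is the set $C$ of those prefixes of generators
which stop before the significant letter. The proof in~\cite{Gi}, the
only earlier one we know of, leaves the regularity of $C$ undecided. It
builds a second combing by shortlex minimization of suffixes, transfers
the properties of $C$ to it, and proves it regular by means of word
difference automata and closure properties of rational transductions.
Our main observation is that $C$ is regular after all, because it is the
set of branch points of a regular tree of words (Lemma~\ref{regular}).
Thus the second combing and its supporting machinery can be dropped. We
also have no need to resynchronize transductions.

The other ingredients are adapted from earlier work. The connection
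between significant letters and Schreier transversals is classical;
see~\cite{HR} and~\cite[Chapter~7]{Ha}. The choice of generators in
Section~\ref{generators}, the language $C$, the arguments for uniqueness
and fellow traveling, and the idea of testing cycles of an automaton
against the significant letters come from~\cite{Gi}. All of these are
proved below. Apart from elementary facts about free groups and finite
automata, we quote only the two textbook criteria in
Lemma~\ref{criteria}.

\section{Definitions and Preliminary Results}\label{preliminaries}

\subsection{Words and combings}

Let $G=F/N$, and let $\Si$ consist of a finite basis of the free group
$F$ and its inverses. For a word $w\in\Si^*$ we write $\abs w$ for its
length, $\ovr w$ for its image in $G$, and $w(t)$ for its prefix of
length $\min(t,\abs w)$. The empty word is $\e$, and an equation between
words means equality in $\Si^*$. Reduced means freely reduced. A
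\emph{relator} is a nonempty reduced word $w$ with $\ovr w=1$. By
$d(x,y)$ we mean the distance from $\ovr x$ to $\ovr y$ in the word
metric.

A \emph{combing} is a language $C\subset\Si^*$ which maps onto $G$. It
has \emph{uniqueness} if this map is also injective, and it is
\emph{prefix closed} if it contains all prefixes of its words. Words
$u,v\in C$ are \emph{neighbors} if $d(u,v)\le1$.

\subsection{Linear languages}

A \emph{two-tape automaton} is a finite directed graph with sets of
initial and terminal vertices, in which every edge has a label $(a,\e)$
or $(\e,a)$ with $a\in\Si$. A path is \emph{successful} if it runs from
an initial to a terminal vertex. We always discard vertices lying on no
successful path. Multiplying edge labels coordinatewise gives each path
a label $(x,y)$, and we call $xy\inv$ its \emph{yield}. If the path is
continued by one with yield $z$, the yield becomes $xzy\inv$. So a path
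writes its yield from the two ends inward, one letter per edge.

A language is \emph{linear} if it is the set of yields of the successful
paths of a two-tape automaton, which is then said to \emph{accept} it.
The customary definition has the reverse of $y$ in place of $y\inv$ and
also allows labels $(a,b)$ and $(\e,\e)$. It gives the same languages,
since one can invert the letters in the second coordinate, subdivide
edges, and eliminate empty transitions as for any finite automaton.
Taking disjoint unions of automata and exchanging coordinates, we see
that linear languages are closed under finite union and under
$L\mapsto L\inv$.

\subsection{Significant letters}

\begin{definition}\label{significant}
Let $L$ be a language of nonempty reduced words, in each of which one
occurrence of a letter is marked. The marked letters are
\emph{significant} if, whenever $w_1,w_2\in L$ and a product
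$w_1^{\pm1}w_2^{\pm1}$ is not freely trivial, both marked letters
survive its free reduction.
\end{definition}

We display the marked letter $a$ of $w$ by writing $w=uav\inv$, and call
$ua$ the \emph{head} of $w$. The distance from $a$ to the center of $w$
is $\frac12\bigl|\abs u-\abs v\bigr|$. We say $L$ is \emph{symmetric} if
together with $uav\inv$ it contains $va\inv u\inv$, marked at the
displayed $a\inv$.

A language $L$ with significant letters can always be made symmetric.
From every pair $\set{w,w\inv}$ meeting $L$ select a member in $L$, keep
its mark, and mark its inverse correspondingly. These marks are
significant for $L\cup L\inv$. The subgroup generated is unchanged, and
linearity and both kinds of centrality are preserved.

\begin{lemma}\label{heads}
Let $L$ be a symmetric language of marked reduced words.
\begin{enumerate}
\item The marked letters are significant if and only if the head of each
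word of $L$ is a prefix of no other word of $L$.
\item Suppose they are significant and $L$ generates $N$. If $xy\inv$ is
a relator, then $x$ or $y$ begins with a head. In particular every
relator begins with a head.
\end{enumerate}
\end{lemma}

\begin{proof}
For distinct $w,w'\in L$, reduction of $w\inv w'$ cancels the longest
common prefix of $w$ and $w'$. A marked letter is lost exactly when this
prefix contains one of the two heads. This proves (1).

In (2), $xy\inv$ is the reduced form of a product $w_1\cdots w_n$ with
$n\ge1$, $w_i=u_ia_iv_i\inv\in L$ and $w_{i+1}\ne w_i\inv$. Cancellation
between adjacent factors stops short of the $a_i$, so all of them
survive. If $a_1$ lies in $x$, then $x$ begins with $u_1a_1$. Otherwise
$a_1$ lies in $y\inv$, hence so does $a_n$, and $y$ begins with the head
$v_na_n\inv$ of $w_n\inv$. For the last assertion take $y=\e$.
\end{proof}

\subsection{Automatic structures}

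A regular combing $C$ supports a synchronous, respectively asynchronous,
automatic structure if each of the relations
\[
\rho_a=\set{(u,v)\in C\times C\mid \ovr{ua}=\ovr v},
\qquad a\in\Si\cup\set\e,
\]
is recognized by a deterministic finite automaton reading its two inputs
synchronously, respectively asynchronously
\cite[Definitions~2.3.1 and~7.2.1]{E+}. In both cases, after padding
symbols or end markers are erased, $\rho_a$ is the set of labels of
successful paths in a two-tape automaton. It is no restriction that our
alphabet has formal inverses: they can be adjoined without changing $C$,
as $\rho_{a\inv}$ is $\rho_a$ with its coordinates exchanged.

\begin{lemma}[{\cite[Theorems~2.3.5 and~7.2.8]{E+}}]\label{criteria}
Let $C$ be a regular combing and $k$ a constant.
\begin{enumerate}
\item If $d(u(t),v(t))\le k$ for all neighbors $u,v$ and all integers
$t\ge0$, then $C$ supports a synchronous automatic structure.
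\item Suppose that for all neighbors $u,v$ and every prefix $x$ of $u$
there is a prefix $y$ of $v$ with $d(x,y)\le k$. Suppose also that $C$
has a departure function; that is, for each $r$ the subwords $s$ of
words in $C$ with $d(\e,s)\le r$ have bounded length. Then $C$ supports
an asynchronous automatic structure.
\end{enumerate}
\end{lemma}

In our situation the departure function comes from a standard count;
compare~\cite[Lemma~3.1]{HV}.

\begin{lemma}\label{departure}
A regular prefix closed combing $C$ with uniqueness has a departure
function.
\end{lemma}

\begin{proof}
For every subword $s$ of a word in $C$ there is an $x$ with $xs\in C$.
Suppose $xs,x's'\in C$ and $\ovr s=\ovr{s'}$, and that $x$ and $x'$ lead
to the same state of a fixed deterministic automaton for $C$. Then
$xs'\in C$, and $s=s'$ by uniqueness. Hence each element of $G$ is
represented by only finitely many subwords. Since balls in $G$ are
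finite, the lemma follows.
\end{proof}

\section{Constructing Generators}\label{generators}

Let $C$ be a prefix closed combing with uniqueness which supports an
automatic structure of either kind for $G=F/N$. We show that its
Schreier generators have the properties stated in
Theorems~\ref{asynchronous} and~\ref{synchronous}.

Distinct prefixes of a word in $C$ have distinct images, so the words of
$C$ are reduced. Let $a\in\Si$ and $(u,v)\in\rho_a$. The word $uav\inv$
is reduced unless $u$ ends in $a\inv$ or $v$ ends in $a$. In those cases
prefix closure and uniqueness give $u=va\inv$ or $v=ua$, and $uav\inv$
is freely trivial. Put
\[
L=\set{uav\inv\mid a\in\Si,\ (u,v)\in\rho_a,\ uav\inv\text{ is reduced}}.
\]

$L$ consists of relators, and it generates $N$. Indeed, if
$a_1\cdots a_n$ is a relator and $c_i\in C$ represents
$\ovr{a_1\cdots a_i}$, then $c_0=c_n=\e$. So the relator is freely equal
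to the product of the words $c_{i-1}a_ic_i\inv$, each of which is in $L$
or freely trivial.

For $w=uav\inv\in L$ we have $ua\notin C$, as otherwise $v=ua$. Thus
$ua$ is the shortest prefix of $w$ outside $C$. Marking $a$ is therefore
unambiguous, and it makes $L$ symmetric. Any word of $L$ beginning with
$ua$ has head $ua$ and so equals $w$, because $ua$ determines $v$. By
Lemma~\ref{heads}(1) the marked letters are significant.

To see that $L$ is linear, take a two-tape automaton for $\rho_a$ and
let its vertices also remember the last letter, if any, read in each
coordinate. From those terminal vertices at which the first coordinate
does not end in $a\inv$ and the second does not end in $a$, draw edges
labeled $(a,\e)$ to a new vertex, and make that the only terminal
vertex. The disjoint union of these automata over $a\in\Si$ accepts $L$.

Finally let the structure be synchronous, and let $k$ bound the number
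of states of the synchronous automata for the $\rho_a$. If
$(u,v)\in\rho_a$ and $\bigl|\abs u-\abs v\bigr|>k$, a state repeats
after the shorter word is exhausted. Cutting out the loop shortens the
longer word while keeping it in $C$ and preserving its image, contrary
to uniqueness. So the significant letters are $k$-central.

\section{Constructing Automatic Structures}

Now let $G=F/N$, where $N$ is generated by a linear language $L$ with
significant letters. We take $L$ to be symmetric. If $N=1$, the reduced
words give the required structures of both kinds, and if $G$ is finite,
the shortlex least representatives do. So we assume that $N\ne1$ and
that $F$ has rank at least two.

Let $C$ be the set of proper prefixes of heads. It is prefix closed,
contains $\e$, and consists of reduced words. By Lemma~\ref{heads}(1) no
word of $C$ begins with a head.

\begin{lemma}\label{extend}
If $u\in C$, $a\in\Si$ and $ua$ is reduced, then $ua$ is a prefix of a
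head.
\end{lemma}

\begin{proof}
Put $p=ua$. As $N$ is normal and nontrivial, there is a cyclically
reduced relator $s$. The first letters of $s$ and $s\inv$ differ, so we
may suppose that $ps$ is reduced. In $(ps^{\abs p})p\inv$ at most
$\abs p$ letters of the first factor cancel, and the result is a relator
beginning with $p$. By Lemma~\ref{heads}(2) this relator also begins
with a head. That head is not a prefix of $u$, so it has $ua$ as a
prefix.
\end{proof}

\begin{lemma}\label{combing}
$C$ is a combing with uniqueness. If $u,v\in C$, $a\in\Si$ and
$\ovr{ua}=\ovr v$, then $u=va\inv$, or $v=ua$, or $uav\inv$ is a word of
$L$ with head $ua$.
\end{lemma}

\begin{proof}
Suppose distinct words $u,v\in C$ have the same image. After deleting
their longest common suffix we may assume that $uv\inv$ is a relator.
By Lemma~\ref{heads}(2), $u$ or $v$ begins with a head, which is
impossible. So $C$ maps injectively to $G$.

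Let $u\in C$ and $a\in\Si$. If $ua$ is not reduced, then $u=va\inv$ with
$v\in C$. Otherwise, by Lemma~\ref{extend}, either $ua$ is a word $v$ of
$C$, or it is the head of some $uav\inv\in L$. In the last case $v\in C$
too, since $va\inv$ is a head. In all cases $\ovr{ua}=\ovr v$. Thus the
image of $C$ is closed under right multiplication by generators and must
be $G$. Injectivity now gives the second assertion.
\end{proof}

\begin{lemma}\label{automaton}
\leavevmode
\begin{enumerate}
\item If a two-tape automaton with $m$ vertices accepts $L$, then on
every successful path the significant letter is written by one of the
last $m$ edges.
\item $L$ is accepted by a two-tape automaton $\A$ in which, for each
$uav\inv\in L$ with head $ua$, some successful path has label $(ua,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a successful path with yield $w=uav\inv$. Up to and including
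the edge which writes $a$, its label has the form $(ua,y)$ or
$(x,va\inv)$. If $m$ or more edges followed, we could delete a cycle
among them and obtain a shorter word $w'\in L$. But then $w'$ would
begin with the head of $w$, or $(w')\inv$ with the head of $w\inv$,
contrary to Lemma~\ref{heads}(1). This proves (1).

For (2) enlarge this automaton as follows. Whenever a path of length
between $1$ and $m$ from a vertex $q$ to a terminal vertex has yield
$z$, attach at $q$, for each factorization $z=st\inv$, a new path with
label $(s,t)$ ending at a new terminal vertex. Finitely many paths are
added, and the accepted language does not change. Given
$uav\inv\in L$, cut an original successful path with this yield just
before the edge which writes $a$. The first part has label $(x,y)$ with
$ua=xs$ and $v=yt$ for some $s,t$. The second part has yield $st\inv$
and, by (1), length at most $m$. Replace it by the new path with label
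$(s,t)$.
\end{proof}

Fix $\A$ as in (2), and let $K$ be its number of vertices. We come to
the main point.

\begin{lemma}\label{regular}
$C$ is regular.
\end{lemma}

\begin{proof}
Let $P$ be the set of first coordinates of labels of paths in $\A$
starting at an initial vertex. Forgetting second coordinates and making
all vertices terminal shows that $P$ is regular. Every word of $P$ is a
prefix of a word of $L$, and by the choice of $\A$ every prefix of a
head is in $P$. We claim that
\[
C=\bigcup_{\substack{a,b\in\Si\\ a\ne b}}
\bigl(\set{u\mid ua\in P}\cap\set{u\mid ub\in P}\bigr).
\]
This suffices, since an automaton for $\set{u\mid ua\in P}$ is obtained
from a deterministic one for $P$ by changing the terminal states.

If $u\in C$, then $ua$ is reduced for at least $\abs\Si-1\ge3$ letters
$a$, and each of these words $ua$ is in $P$ by Lemma~\ref{extend}.
Conversely, if $ua,ub\in P$ with $a\ne b$, then $u$ is a prefix of two
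different words $w,w'\in L$. By Lemma~\ref{heads}(1) the head of $w$ is
longer than $u$, so $u\in C$.
\end{proof}

\begin{lemma}\label{balanced}
If the significant letters are $o$-central, then the label $(x,y)$ of
any path in $\A$ satisfies $\bigl|\abs x-\abs y\bigr|<K$.
\end{lemma}

\begin{proof}
Let $(s,t)$ label a cycle. Inserting $n$ copies of the cycle into a
fixed successful path through its base vertex gives a word
\[
(x_0s^nx_1)(y_0t^ny_1)\inv\in L
\]
of length $n(\abs s+\abs t)+O(1)$. By Lemma~\ref{automaton}(1), applied
to $\A$, its significant letter is within $K$ of the point where the two
bracketed factors meet. The distance of that letter from the center is
therefore $\frac n2\bigl|\abs s-\abs t\bigr|+O(1)$, and $o$-centrality
forces $\abs s=\abs t$. Hence deleting cycles from a path does not
change $\abs x-\abs y$, and a path without cycles has fewer than $K$
edges.
\end{proof}

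We now know that $C$ is a regular prefix closed combing with uniqueness.
It has a departure function by Lemma~\ref{departure}, so only the
distance conditions of Lemma~\ref{criteria} are left. Let $u,v$ be
neighbors. If they are equal, or one is the other followed by a letter,
both conditions hold with $k=1$. Otherwise, by Lemma~\ref{combing} and
the choice of $\A$, some successful path has label $(ua,v)$ with
$a\in\Si$.

For any prefix $x$ of $u$, an initial segment of this path has label
$(x,y)$ with $y$ a prefix of $v$. Continuing that segment by a shortest
path to a terminal vertex gives a word $xzy\inv\in L$ with $\abs z<K$.
This word is a relator, so $d(x,y)<K$. By Lemma~\ref{criteria}(2), $C$
supports an asynchronous automatic structure, and
Theorem~\ref{asynchronous} is proved.

Suppose in addition that the significant letters are $o$-central. In
bounding $d(u(t),v(t))$ we may assume that $\abs u\ge\abs v$, and then
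that $t\le\abs u$. Take $x=u(t)$ in the preceding paragraph. By
Lemma~\ref{balanced} the length of $y$ differs from $t$ by less than
$K$, whence
\[
d(u(t),v(t))\le d(x,y)+d(y,v(t))<2K.
\]
By Lemma~\ref{criteria}(1), $C$ supports a synchronous automatic
structure. This completes the proof of Theorem~\ref{synchronous}.

\end{document}
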